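\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Eb}{\mathsf{E}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Dm}{\mathsf{D}_m}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Cl}{\mathbb{C}_\alpha(P)}
\newcommand{\Ul}{\mathbb{U}_{\alpha,n}}
\newcommand{\hT}{\widehat T}
\newcommand{\wT}{\widetilde T}

\title{Asymptotically Optimal Sequential Changepoint Detection\\ Without a Model: Non-iid Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian quickest detection of a change in dependent observations when neither the pre-change nor the post-change law is known. Tartakovsky (2017) proved that the Shiryaev procedure asymptotically minimizes moments of the detection delay in general non-iid models, but that procedure needs all conditional densities. We construct a single procedure in which return times replace the unknown densities. Its probability of false alarm is at most $\alpha$ for \emph{every} stationary process, with no ergodicity or mixing assumption. Given a long enough record of pre-change data, it has the same first-order delay moments as the best procedure that knows the model, for a class that includes Markov, hidden Markov and Gaussian models. We find the exact first-order tradeoff between the delay and the length of the record. On a finite alphabet, laws of large numbers for the log-likelihood ratios suffice to match the optimal delay in probability, at the price of a longer record, whose exponent we also determine. When the change is rare, a second procedure attains the optimal delay in probability with no record at all.
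\end{abstract}

\section{Introduction}

The Bayesian theory of changepoint detection starts with Shiryaev \cite{Sh63}, who found the optimal procedure for iid observations and a geometric prior. Tartakovsky and Veeravalli \cite{TV05} and Tartakovsky \cite{T17} built an asymptotic theory for dependent data. By the main theorem of \cite{T17}, if the normalized log-likelihood ratio (LLR) converges $r$-completely to a number $I>0$, then the Shiryaev procedure asymptotically minimizes the moments of the delay up to order $r$ as the false alarm probability $\alpha$ tends to zero. The optimal delay is about $|\log\alpha|/(I+\mu)$, where $\mu$ is the tail exponent of the prior. The theory was later carried over to hidden Markov models \cite{FT19} and to unknown post-change parameters \cite{T19}.

All these results need the pre-change conditional densities, both to compute the statistic and to bound the false alarm probability. For dependent data, these densities are seldom available. Methods that do without them typically assume independence \cite{GP94,LX10,V21,R26} or a known restriction on the pre-change law, such as a bound on conditional means \cite{SRR24,RR26}. Universal codes remove the need for the post-change law only \cite{JB08}. With arbitrary dependence there are grounds for pessimism. Any finite stretch of data can come from a stationary process, and one cannot consistently decide whether two stationary ergodic samples have the same law \cite{R10}.

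The purpose of this article is to show that knowledge of the model can nevertheless be given up at no first-order cost, and to determine how much data must take its place. Let the prior be geometric with parameter $\rho$, put $A=1/(\alpha\rho)$, and suppose that $n=A^{b+o(1)}$ pre-change observations are available when monitoring starts.

\begin{enumerate}
\item One procedure, which depends only on $\alpha$, the prior and the sample space, has false alarm probability at most $\alpha$ under every stationary law. If $b>I/(I+\mu)$, it asymptotically minimizes the moments of the delay even among procedures that know the model. Besides laws of large numbers, this requires a variational formula for $I$, which holds in the standard models. The exponent $I/(I+\mu)$ cannot be lowered (Theorem~\ref{th:main}).
\item On a finite alphabet the variational formula can be dropped. The sharp exponent is then $(I+h)/(I+\mu)$, where $h$ is the post-change entropy rate (Theorem~\ref{th:finite}).
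\item If $\rho\to0$ and $\alpha$ is fixed, the optimal delay is attained in probability with $n=0$. The false alarm constraint then holds for every process outside a very sparse set of values of $\rho$, and for all small $\rho$ under a mixing condition with unknown constants (Theorem~\ref{th:notrain}).
\end{enumerate}

To our knowledge, no earlier procedure combines first-order optimality with a false alarm guarantee under stationarity alone.

Several ingredients are classical. That a return time estimates a reciprocal probability goes back to Kac \cite{K47}. This idea underlies entropy and divergence estimation by string matching \cite{WZ89,OW93,ZM93,Ko98}, and exponentially long training sequences appear in the classification problem of \cite{WZ96}. Using large deviations in place of likelihoods is Hoeffding's idea \cite{H65}, and averaging statistics of mean at most one is the usual way to merge e-values \cite{VW21}. The lower bound for a known model is the change-of-measure argument of \cite{L98,TV05}. The counterexample in Theorem~\ref{th:finite} is in the spirit of \cite{S93}, and Section~\ref{sec:notrain} was suggested by the Erd\H{o}s--R\'enyi law \cite{ER70}.

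Section~\ref{sec:setup} describes the problem and the procedure. Section~\ref{sec:main} contains the optimality theorems, and Section~\ref{sec:notrain} treats detection without training data. Examples are given in Section~\ref{sec:ex} and remarks in Section~\ref{sec:concl}. Three lemmas are proved in the Appendix.

\section{Problem setup and preliminaries}\label{sec:setup}

\subsection{A general changepoint model}

Observations take values in a Polish space $\Xc$. A \emph{model} consists of a stationary law $P$ on $\Xc^{\mathbb Z}$ and a random sequence $(Y_i)_{i\in\mathbb Z}$ whose past $(Y_i)_{i\le0}$ is distributed according to $P$. The post-change part $(Y_i)_{i\ge1}$ is arbitrary and may depend on the past. Under $\Pb_\infty$ the sequence $(X_t)$ has law $P$. Under $\Pb_k$, $k\ge0$, we have $X_t=Y_{t-k}$, so that $k$ is the last pre-change time.

The change point $\nu$ has prior $\pi_k=\Pb(\nu=k)$, $k\ge0$, and $\Pb^\pi$ denotes the joint law of $\nu$ and the data. The statistician holds a training record $X_{1-n},\dots,X_0$ and then observes $X_1,X_2,\dots$.

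\subsection{Optimality criteria}

For a possibly randomized stopping time $T\ge1$, put
\[
\PFA(T)=\Pb^\pi(T\le\nu)=\sum_{t\ge1}\Pb_\infty(T=t)\,\Pb(\nu\ge t),\qquad
\Dm(T)=\Eb^\pi[(T-\nu)^m\mid T>\nu].
\]
We compare two classes.
\begin{itemize}
\item $\Cl$ consists of the stopping times with $\PFA(T)\le\alpha$ under the true law $P$. They may use the model and the entire infinite past.
\item $\Ul$ consists of the stopping times based on $X_{1-n},X_{2-n},\dots$ that have $\PFA(T)\le\alpha$ under \emph{every} stationary law.
\end{itemize}
Thus $\Ul\subset\Cl$ for all $P$.

In asymptotic statements the prior is geometric, $\pi_k=\rho(1-\rho)^k$, and
\[
A=\frac1{\alpha\rho},\qquad L=\log A .
\]
In Section~\ref{sec:main}, $(\alpha,\rho,n)$ runs through a sequence along which
\begin{equation}\label{regime}
\alpha\to0,\qquad |\log(1-\rho)|\to\mu\in[0,\infty),\qquad \frac{\log n}{L}\to b\in(0,\infty].
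\end{equation}
This allows a fixed $\rho$, and also $\rho\to0$ at any rate.

\subsection{The return-time procedure}\label{ssec:proc}

A \emph{local function} is a function $f$ on $\Xc^k$ for some $k$. We write $f(X^t)=f(X_{t-k+1},\dots,X_t)$ and $S_d(f)=\sum_{t=1}^d f(X^t)$.

Fix a compatible metric on $\Xc$, the maximum metric on each $\Xc^k$, and a countable dense subset of each $\Xc^k$. A \emph{score} is the maximum of a rational constant and finitely many cones $a-a'\,\mathrm{dist}(\cdot,z)$ on some $\Xc^k$, where $a$ and $a'>0$ are rational and $z$ belongs to the dense set. Scores are bounded and Lipschitz. List them as $f_1,f_2,\dots$, repeating the zero function where necessary, so that $|f_j|\le j$ and $f_j$ involves at most $j$ observations.

A \emph{pattern} of length $|G|=\ell$ is a Borel set $G\subset\Xc^\ell$. It \emph{occurs at time $t$} if $(X_{t-\ell+1},\dots,X_t)\in G$. This can be seen from the data when $t\ge|G|-n$. We use the following patterns, whose weights $w(G)$ sum to at most one.
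\begin{itemize}
\item[(a)] The trivial pattern $G=\Xc$ has weight $1/3$.
\item[(b)] For integers $j,D\ge1$, the CUSUM pattern $G_{j,D}$ occurs at $t$ if
\[
\max_{1\le d\le D^2}\ \sum_{i=t-d+1}^t f_j(X^i)\ge D .
\]
It has length $D^2+j-1$ and weight $2^{-j}/(3D(D+1))$.
\item[(c)] If $\Xc$ is finite, each word $x\in\Xc^d$ is a pattern of weight $U(x)/(3d(d+1))$. Here $U$ comes from a universal code: $\sum_{x\in\Xc^d}U(x)\le1$, and $-d^{-1}\log U(Y_1,\dots,Y_d)$ converges a.s.\ to the entropy rate for every stationary ergodic sequence $(Y_i)$. The Lempel--Ziv code has these properties \cite[Chapter II]{S96}.
\end{itemize}

Let
\[
\tau_G(t)=\min\{i\ge1:\ G\text{ occurs at }t-i,\text{ or } t-i<|G|-n\}
\]
be the time since $G$ was last seen, truncated at the start of the record. For an arbitrary prior, define
\[
R_t=\sum_{G:\ |G|\le n+t}w(G)\,\tau_G(t)\,\mathbf 1\{G\text{ occurs at }t\},\qquad
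v_t=\sum_{k=0}^{t-1}\frac{\pi_k}{(t-k)(t-k+1)} .
\]
Note that $\sum_{t\ge1}v_t=1$. The \emph{return-time procedure} is
\begin{equation}\label{proc}
\hT=\inf\Big\{t\ge1:\ \sum_{s=1}^t v_sR_s\ge \frac{\Pb(\nu\ge t)}{\alpha}\Big\}.
\end{equation}
It has the form of the Shiryaev procedure. The weight $w(G)$ stands for the post-change probability of $G$, and $\tau_G$ for the reciprocal of its pre-change probability.

\begin{lemma}\label{lem:pfa}
For every prior, every $n\ge0$ and every $0<\alpha<1$, we have $\hT\in\Ul$.
\end{lemma}

\begin{proof}
Let $P$ be stationary and let $E_t$ be the event that $G$ occurs at $t$. As in Kac's lemma,
\[
\Eb_\infty[\tau_G(t)\mathbf 1_{E_t}]\le\sum_{i\ge1}\Pb_\infty(E_t\cap E_{t-1}^c\cap\dots\cap E_{t-i+1}^c)
=\sum_{i\ge1}\Pb_\infty(E_i\cap E_{i-1}^c\cap\dots\cap E_1^c)\le1,
\]
since the last events are disjoint. Hence $\Eb_\infty R_t\le1$. On $\{\hT=t\}$ we have $\Pb(\nu\ge t)\le\alpha\sum_{s\ge1}v_sR_s$. Taking expectations gives $\PFA(\hT)\le\alpha$.
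\end{proof}

\subsection{Conditions on the model}

The following conditions are used only to evaluate delays. Put
\[
\Psi(f)=\limsup_{d\to\infty}d^{-1}\log\Eb_\infty e^{S_d(f)} .
\]

\noindent\textbf{C1.} \emph{For each $d$, $\Pb_0$ has a density $e^{\lambda_d}$ with respect to $\Pb_\infty$ on $\sigma(X_t:t\le d)$, and $\lambda_d/d\to I\in(0,\infty)$ in $\Pb_0$-probability.}

\smallskip
\noindent\textbf{C2.} \emph{There are a stationary law $Q$ and $r\ge1$ such that, for every score $f$ and every $\varepsilon>0$,}
\[
\sum_{d\ge1}d^{r-1}\,\Pb_0\big(S_d(f)<d\,(Q(f)-\varepsilon)\big)<\infty,\qquad\text{where } Q(f)=\textstyle\int f\,dQ.
\]

\noindent\textbf{C3.} \emph{$J:=\sup_f\{Q(f)-\Psi(f)\}\ge I$, where $f$ runs over the bounded continuous local functions.}

\smallskip
Condition C1 is a weak form of the law of large numbers in \cite{T17}. Condition C2 is one-sided $r$-complete convergence, required only for bounded Lipschitz functions. Condition C3 is a variational formula of Donsker--Varadhan type.

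Parts (ii) and (iii) of the next lemma verify C3 when $I$ is the usual Kullback--Leibler rate. They are standard large deviation estimates \cite{DV83,CK88}. We write $P_k,Q_k$ for the laws of $k$ consecutive coordinates.

\begin{lemma}\label{lem:J}
{\rm(i)} Under {\rm C3}, for each $I'<I$ there is a score $f$ with $Q(f)>I'$ and $\Psi(f)<0$. For this score there is $C_f<\infty$ such that
\begin{equation}\label{chernoff}
\Pb_\infty\Big(\sum_{i=t-d+1}^t f(X^i)\ge D\text{ for some }d\ge1\Big)\le C_f\,e^{-D}\qquad\text{for all }t,D.
\end{equation}

{\rm(ii)} Let $P$ be Markov of order $k$, with a kernel $p$ that maps bounded continuous functions to continuous functions. Then $J\ge\KL(Q_{k+1}\|Q_k\otimes p)$.

{\rm(iii)} Suppose that for every $\theta>1$ there are $g$ and $C$ such that
\begin{equation}\label{hyper}
\Eb_\infty\prod_i\xi_i\le\prod_i C\,(\Eb_\infty\xi_i^\theta)^{1/\theta}
\end{equation}
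whenever the $\xi_i\ge0$ are functions of finitely many blocks of observations separated by gaps of length at least $g$. Then $J\ge\limsup_k k^{-1}\KL(Q_k\|P_k)$.
\end{lemma}

\section{Asymptotic operating characteristics and optimality of the return-time procedure}\label{sec:main}

\subsection{General sample spaces}

We begin with two lower bounds. The first is the limit set by the information in the data. The second is the limit set by the length of the record.

\begin{lemma}\label{lem:LB}
Let the prior be geometric and let $d\ge1$.

{\rm(i)} If {\rm C1} holds and $T\in\Cl$, then for every $y$
\[
\Pb^\pi(0<T-\nu\le d)\le \frac{d\,e^{y}}{A(1-\rho)^{d}}+\Pb_0(\lambda_d>y).
\]

{\rm(ii)} If $T\in\Ul$, then in every model and for every integer $M\ge1$
\[
\Pb^\pi(0<T-\nu\le d)\le\frac{n+M+d}{A(1-\rho)^{d}}+(1-\rho)^M .
\]
\end{lemma}

Define
\[
c(b)=\max\Big\{\frac1{I+\mu},\ \frac{1-b}{\mu}\Big\}\quad\text{if }\mu>0,
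\qquad c(b)=\frac1I\quad\text{if }\mu=0\text{ and }b>1 .
\]
The next theorem is our main result.

\begin{theorem}\label{th:main}
Assume {\rm C1--C3} and \eqref{regime}, and let $0<m\le r$.

{\bf(i)} If $b>I/(I+\mu)$, then $\hT$ is asymptotically optimal among all procedures that know the model:
\[
\Dm(\hT)\sim\inf_{T\in\Cl}\Dm(T)\sim\Big(\frac{|\log(\alpha\rho)|}{I+\mu}\Big)^m .
\]

{\bf(ii)} More generally, if $\mu>0$ or $b>1$, then
\[
\Dm(\hT)\sim\inf_{T\in\Ul}\Dm(T)\sim\big(c(b)L\big)^m .
\]

{\bf(iii)} If $\mu=0$ and $b<1$, then $L^{-m}\inf_{T\in\Ul}\Dm(T)\to\infty$.
\end{theorem}

In particular, any $b>1$ works for all models at once. If $b<I/(I+\mu)$, no member of $\Ul$ attains the delay in (i). The upper bounds rest on a deterministic observation.

\begin{lemma}\label{lem:det}
Let the prior be geometric and $k\ge0$. For every sequence of observations,
\begin{equation}\label{cap}
\hT-k\le 1+\log(6A)/\rho .
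\end{equation}
Moreover, let $G$ be one of the patterns {\rm(a)--(c)}, and let $d,H\ge1$ be integers with
\begin{equation}\label{Hcond}
H\le n-|G|,\qquad w(G)H\ge A\min\{(d+1)^2(1-\rho)^d,\ 2\}.
\end{equation}
If $G$ occurs at some time in $(k,k+d]$ and at no time in $(k-H,k]$, then $\hT\le k+d$.
\end{lemma}

\begin{proof}
The threshold in \eqref{proc} at time $k+d$ equals $\pi_kA(1-\rho)^d$. The trivial pattern gives $v_{k+1}R_{k+1}\ge\pi_k/6$, and \eqref{cap} follows.

Let $s$ be the first occurrence of $G$ after $k$. Since $H\le n-|G|$, we have $\tau_G(s)\ge H$, and so $R_s\ge w(G)H$. Also, $v_s\ge\pi_k/(d+1)^2$ and $v_s\ge\pi_{s-1}/2$. If $w(G)H\ge A(d+1)^2(1-\rho)^d$, the first bound shows that $v_sR_s$ reaches the threshold at time $k+d$. If $w(G)H\ge2A$, the second shows that it reaches the threshold at time $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Throughout, $c>0$ and $d=\lfloor cL\rfloor$, so that $(1-\rho)^{-d}=A^{\mu c+o(1)}$.

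\emph{Lower bounds.} For $T\in\Cl$,
\begin{equation}\label{markov}
\Dm(T)\ge d^m\,[1-\alpha-\Pb^\pi(0<T-\nu\le d)] .
\end{equation}
If $c<1/(I+\mu)$, apply Lemma~\ref{lem:LB}(i) with $y=(I+\delta)d$, where $\delta>0$ and $c(I+\delta+\mu)<1$. By C1,
\begin{equation}\label{LBprob}
\sup_{T\in\Cl}\Pb^\pi(0<T-\nu\le d)\to0 .
\end{equation}

If $\mu c<1-b$, apply Lemma~\ref{lem:LB}(ii) with $M=\lceil x/\rho\rceil$ for a fixed $x>0$. This gives
\[
\sup_{T\in\Ul}\Pb^\pi(0<T-\nu\le d)\le A^{b+\mu c-1+o(1)}+x\alpha(1-\rho)^{-d}+e^{-x}.
\]
The first term tends to zero. So does the second. Indeed, if $\mu>0$, then $\alpha=O(1/A)$ and $\mu c<1$. If $\mu=0$, then $\rho|\log\rho|\to0$, and so $(1-\rho)^{-d}\le\alpha^{-o(1)}(1+o(1))$. Since $x$ is arbitrary, the supremum tends to zero. With \eqref{markov}, this proves (iii) and the lower bounds in (i) and (ii).

\emph{Upper bound in probability.} Let $c>c(b)$ and $\sigma=(1-\mu c)^+$. Then $\sigma<\min\{b,Ic\}$. Choose $0<I'<I$ and $\sigma'$ with $\sigma<\sigma'<\min\{b,I'c\}$, and let $f=f_j$ be the score from Lemma~\ref{lem:J}(i). Take
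\[
D=\lfloor I'd\rfloor,\qquad G=G_{j,D},\qquad H=\lceil A^{\sigma'}\rceil .
\]
Both $|G|$ and $1/w(G)$ are $O(L^2)$, so \eqref{Hcond} holds for large $A$. We also have $d\le D^2$ for large $A$. Hence $G$ occurs at $k+d$ whenever $\sum_{t=k+1}^{k+d}f(X^t)\ge I'd$. Under $\Pb_k$ the data up to time $k$ have law $P$, so Lemma~\ref{lem:det} and \eqref{chernoff} give
\begin{equation}\label{UBprob}
\sup_{k\ge0}\Pb_k(\hT-k>d)\le\Pb_0(S_d(f)<I'd)+C_fHe^{-D}\to0 .
\end{equation}

\emph{Upper bound for moments.} We claim that
\begin{equation}\label{UBmom}
\sup_{k\ge0}\Eb_k[(\hT-k)^+]^r\le(cL)^r+o(L^r).
\end{equation}
If $\mu>0$, then $\hT-k=O(L)$ by \eqref{cap}, and \eqref{UBmom} follows from \eqref{UBprob}.

Now let $\mu=0$ and $b>1$. By \eqref{cap}, $\hT-k\le A^2$ for large $A$. Take
\[
D_1=\lceil(2r+2)L\rceil,\qquad G_1=G_{j,D_1},\qquad H_1=\lceil2A/w(G_1)\rceil=O(AL^2).
\]
For large $A$, the pair $(G_1,H_1)$ satisfies \eqref{Hcond} with any $i\ge1$ in place of $d$.

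Let $i\ge d_1:=\lceil D_1/I'\rceil$ and suppose that $\sum_{t=k+1}^{k+i}f(X^t)\ge I'i$. Then $G_1$ occurs in $(k,k+i]$. This is clear if $i\le D_1^2$. Otherwise, cut $(k,k+i]$ into at most $2i/D_1^2$ intervals of length at most $D_1^2$. On one of them the sum is at least $I'D_1^2/2\ge D_1$. Since $C_fH_1e^{-D_1}=o(A^{-2r})$, it follows that
\[
\Pb_k(\hT-k>i)\le\Pb_0(S_i(f)<I'i)+o(A^{-2r})\qquad\text{uniformly in $k$ and $i\ge d_1$}.
\]
Now write
\[
\Eb_k[(\hT-k)^+]^r=\sum_{0\le i<A^2}\big((i+1)^r-i^r\big)\,\Pb_k(\hT-k>i).
\]
The terms with $i<d$ contribute at most $(cL)^r$. Those with $d\le i<d_1$ contribute $o(L^r)$ by \eqref{UBprob}. The rest contribute $O(1)$ by C2. This proves \eqref{UBmom}.

Average \eqref{UBmom} over the prior, divide by $\Pb^\pi(\hT>\nu)\ge1-\alpha$, and let $c\downarrow c(b)$. This gives the upper bound in (ii) for $m=r$, and Jensen's inequality gives it for $m<r$. Since $\hT\in\Ul\subset\Cl$, and $c(b)=1/(I+\mu)$ when $b>I/(I+\mu)$, both (i) and (ii) follow.
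\end{proof}

\subsection{Finite alphabets without the variational formula}

We now drop C2 and C3. Write $Y^d=(Y_1,\dots,Y_d)$, and let $P(x)$ and $Q(x)$ be the probabilities of a word $x$.

\smallskip
\noindent\textbf{C4.} \emph{$\Xc$ is finite. The sequence $(Y_i)_{i\ge1}$ is independent of the past, and is stationary and ergodic with law $Q$ and entropy rate $h$. Moreover, $d^{-1}\log[Q(Y^d)/P(Y^d)]\to I$ in probability.}

\smallskip
No mixing is assumed of $P$. The same procedure still works, but a record of length $n$ is now worth only $n^{I/(I+h)}$.

\begin{theorem}\label{th:finite}
Assume \eqref{regime} and put $b'=bI/(I+h)$.

{\bf(i)} Let {\rm C1} and {\rm C4} hold, and let $\mu>0$ or $b'>1$. Then $\Pb^\pi(\hT-\nu>cL)\to0$ for every $c>c(b')$. In particular, if $b>(I+h)/(I+\mu)$, then $(\hT-\nu)/L\to1/(I+\mu)$ in probability. If also $\mu>0$, the conclusion of Theorem~\ref{th:main}{\rm(i)} holds for all $m>0$.

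{\bf(ii)} Let $I>0$, $q\ge2$, $h=\log q$ and $\Xc=\{0,1,\dots,q\}$. Let $c>0$ satisfy $\mu c<1-b'$. For every sequence of procedures $T\in\Ul$ there is a model with ergodic $P$ that satisfies {\rm C1} and {\rm C4} with these $I$ and $h$, and in which
\[
\limsup\Pb^\pi(T-\nu>cL)>0 .
\]
\end{theorem}

If $b<(I+h)/(I+\mu)$, part (ii) applies with some $c>1/(I+\mu)$, and with every $c$ when $\mu=0$. So the exponent in (i) is sharp.

\begin{proof}
(i) Let $d=\lfloor cL\rfloor$ and $\sigma=(1-\mu c)^+$. Then $\sigma<Ic$ and $\sigma(1+h/I)<b$. Choose $c_0\in(\sigma/I,c)$ with $\sigma+hc_0<b$, and put $d_0=\lfloor c_0L\rfloor$. Under $\Pb_k$, the word $x=Y^{d_0}$ occurs at time $k+d_0\le k+d$.

Fix a small $\delta>0$. By the universality of $U$, the Shannon--McMillan theorem and C4, with probability tending to one,
\[
w(x)\ge e^{-(h+\delta)d_0},\qquad P(x)\le e^{-(h+I-\delta)d_0}.
\]
For such $x$, the number $H=\lceil A^{\sigma+\delta}e^{(h+\delta)d_0}\rceil$ satisfies \eqref{Hcond} for large $A$. By independence, the conditional probability given $x$ that it occurs in $(k-H,k]$ is at most $HP(x)$. This tends to zero because $\sigma<Ic_0$. Lemma~\ref{lem:det} gives the first assertion. The others follow from \eqref{cap}, \eqref{markov} and \eqref{LBprob}.

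(ii) We hide rare words in the pre-change process. They look like post-change data, and there are too many of them to learn.

\emph{Construction.} Let $\bar b=b$ if $\mu>0$ and $\bar b=\max\{b,1\}$ if $\mu=0$. Then $n+1/\rho\le A^{\bar b+o(1)}$ and $\bar bI/(I+h)<1-\mu c$. Choose positive $s,a,\kappa$ with
\[
\frac{\bar bI}{I+h}<s<1-\mu c,\qquad \bar b-s<a<\frac{sh}{I},\qquad \frac ah<\kappa<\frac sI .
\]
Pass to a subsequence, indexed by $i$, with $L_i\ge i$ and so sparse that the numbers $\varepsilon_i=e^{-sL_i}$ sum to at most $(1-e^{-I})/2$. Put
\[
\ell_i=\lceil cL_i\rceil,\quad M_i=\lceil e^{aL_i}\rceil,\quad \beta=e^{-I}/q,\quad p_0=1-e^{-I}-\sum_i\varepsilon_i\ge\sum_i\varepsilon_i .
\]
For each $i$, draw a codebook of $M_i$ independent uniform words from $\{1,\dots,q\}^{\ell_i}$. Given the codebooks, form iid blocks as follows.
\begin{itemize}
\item Each single letter $1,\dots,q$ has probability $\beta$.
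\item The single letter $0$ has probability $p_0$.
\item With probability $\varepsilon_i$ the block has \emph{level $i$}: it is a uniformly chosen word of codebook $i$ with a $0$ at each end.
\end{itemize}
The mean block length $\bar\ell$ is finite. Let $P$ be the stationary law of the concatenated blocks. It is regenerative, hence ergodic. After the change, let the letters be iid uniform on $\{1,\dots,q\}$ and independent of the past.

\emph{Conditions {\rm C1} and {\rm C4} hold for almost all codebooks.} A stretch of data without zeros either consists of one-letter blocks or lies inside one codeword. Hence, for $x\in\{1,\dots,q\}^d$,
\[
\bar\ell\,P(x)=\beta^d+\sum_i\varepsilon_iN_i(x)/M_i ,
\]
where $N_i(x)$ counts the occurrences of $x$ in codebook $i$. The mean of $N_i(x)$ over codebooks is at most $M_i\ell_iq^{-d}$.

Since $a/\kappa<h$, the probability that $N_i(x)>0$ for some $i$ with $\kappa L_i\le d$ is exponentially small in $d$. The terms with $\kappa L_i>d$ have total mean at most $q^{-d}\sum_{\kappa L_i>d}\varepsilon_i\ell_i$. Since $s/\kappa>I$, this is exponentially smaller than $\beta^d$. By Markov's inequality, the Borel--Cantelli lemma and Fubini's theorem, for almost all codebooks we have a.s.
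\[
\beta^d\le\bar\ell\,P(Y^d)\le2\beta^d\qquad\text{for all large }d .
\]
This gives C4.

For C1, note that $\lambda_d=\log[q^{-d}/P(Y^d\mid\text{past})]$. By independence, $P(Y^d\mid\text{past})/P(Y^d)$ has mean one, so $\lambda_d\ge Id-O_{\Pb}(1)$. Conversely, given the observations up to a letter $0$, a block ends at that letter with probability at least $p_0/(p_0+\sum_i\varepsilon_i)\ge1/2$. So if the past ends with a $0$ followed by $u$ nonzero letters, then $P(Y^d\mid\text{past})\ge\beta^{u+d}/2$. As $u<\infty$ a.s., we get $\lambda_d\le Id+O_{\Pb}(1)$.

\emph{The procedure fails.} Fix $i$ and omit it from the notation. Let $\bar\Pb$ denote probabilities averaged over the codebooks. Let $F_k$ be the event that the one-letter block $0$ occupies time $k$ and that at most $M/2$ blocks of level $i$ meet $[1-n,k]$. The expected number of such blocks that meet $[1-n,\nu]$ is at most $\varepsilon(n+1/\rho+\ell+2)=o(M)$. Hence $\bar\Pb^\pi(F_\nu)\to p_0/\bar\ell$ as $i\to\infty$.

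Condition on the start of a block at time $k$, on $X_{1-n},\dots,X_{k-1}$, and on the levels and codeword indices of the blocks that produced these observations. Codewords with unused indices are still uniform. If at most $M/2$ indices of level $i$ have been used, the next block has level $i$ and an unused index with probability at least $\varepsilon/2$. In that case $X_k,\dots,X_{k+\ell}$ is a $0$ followed by iid uniform letters. This is exactly its law under $\bar\Pb_k$ when the next block is the letter $0$, which has probability $p_0$. Therefore
\[
\bar\Pb_\infty(\text{a level-$i$ block starts at }k,\ k<T\le k+\ell)\ge\frac{\varepsilon}{2p_0}\,\bar\Pb_k(F_k,\ k<T\le k+\ell).
\]
The events on the left are disjoint for different $k$. Multiply by $(1-\rho)^{k+\ell}$, sum over $k\ge0$, and use $T\in\Ul$. We obtain
\[
\bar\Pb^\pi(F_\nu,\ 0<T-\nu\le\ell)\le\frac{2p_0}{\varepsilon A(1-\rho)^{\ell}}=A^{s+\mu c-1+o(1)}\to0 .
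\]
Since $\bar\Pb^\pi(T\le\nu)\le\alpha\to0$, it follows that $\liminf_i\bar\Pb^\pi(T-\nu>cL)\ge p_0/\bar\ell$. By the reverse Fatou lemma, $\limsup_i\Pb^\pi(T-\nu>cL)>0$ for a set of codebooks of positive probability.
\end{proof}

\section{Asymptotic operating characteristics without training data}\label{sec:notrain}

Now let $n=0$ and $\rho\to0$. A rare change is preceded by a long stretch of data, and a small fraction of that stretch can be used for calibration. For $u=|\log\rho|\ge16$, put
\[
K=\lfloor\log_2u\rfloor,\qquad \ell=K2^K,\qquad \Delta=2^K/K,\qquad t_0=1/(K\rho).
\]
For $j\le K$ and $t,x\ge\ell+K$, define
\[
W_t^j=\max_{1\le d\le\ell}\sum_{i=t-d+1}^tf_j(X^i),\qquad M_j(x)=\max_{\ell+K\le t\le x}W_t^j .
\]
The procedure stops when one of these CUSUM statistics beats its early maximum by the margin $\Delta$:
\[
\wT_\rho=\inf\{t>t_0:\ W_t^j>M_j(t_0)+\Delta\text{ for some }j\le K\}.
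\]
One part of the next theorem uses the following condition. Its constants do not enter the procedure.

\smallskip
\noindent\textbf{M.} \emph{Either $P$ is a Gaussian ARMA process with positive spectral density, or there are $C$ and $g_0$ such that}
\begin{equation}\label{psi}
C^{-1}P(E)P(F)\le P(E\cap F)\le C\,P(E)P(F)
\end{equation}
\emph{for all $E\in\sigma(X_t:t\le0)$ and $F\in\sigma(X_t:t>g_0)$.}

\begin{theorem}\label{th:notrain}
{\bf(i)} There is an absolute constant $C_0$ such that, for every law of the pre-change sequence, stationary or not,
\[
\int_{16}^{V}\PFA(\wT_{e^{-u}})\,du\le C_0(\log V)^6\qquad\text{for all }V\ge16,
\]
where the integrand is computed with $\rho=e^{-u}$.

{\bf(ii)} Under {\rm M}, $\PFA(\wT_\rho)\to0$ as $\rho\to0$.

{\bf(iii)} Under {\rm C1--C3}, for all fixed $\varepsilon,\alpha\in(0,1)$, as $\rho\to0$,
\[
\Pb^\pi\Big(\wT_\rho-\nu>(1+\varepsilon)\frac{|\log\rho|}{I}\Big)\to0,\qquad
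\sup_{T\in\Cl}\Pb^\pi\Big(0<T-\nu\le(1-\varepsilon)\frac{|\log\rho|}{I}\Big)\to0 .
\]
\end{theorem}

By (i), for any process and any fixed $\alpha$, the set of $u\le V$ at which the false alarm constraint fails has measure $O((\log V)^6)$. Part (ii) needs the following lemma.

\begin{lemma}\label{lem:quant}
Assume {\rm M}. Let $D_j$ be a number with $\Pb_\infty(W_t^j>D_j)\le\rho/K^3\le\Pb_\infty(W_t^j\ge D_j)$. Then, for all small $\rho$ and all $j\le K$,
\[
\Pb_\infty\big(M_j(t_0)<D_j-\Delta\big)\le K^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:notrain}]
Since $\Pb(\nu>K/\rho)\le e^{-K}$,
\begin{equation}\label{PFAnt}
\PFA(\wT_\rho)\le e^{-K}+\sum_{j\le K}\Pb_\infty\big(M_j(Ke^u)-M_j(e^u/K)>\Delta\big).
\end{equation}

(i) On the interval $2^K\le u<2^{K+1}$, the functions $M_j$ do not depend on $u$. They are nondecreasing and $|M_j|\le K\ell$. Hence, for every sequence of observations,
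\[
\int_{2^K}^{2^{K+1}}\big[M_j(e^{u+\log K})-M_j(e^{u-\log K})\big]\,du\le4K\ell\log K .
\]
As $\ell/\Delta=K^2$, Markov's inequality and Fubini's theorem bound the integral of \eqref{PFAnt} over this interval by $1+4K^4\log K$. It remains to sum over $K\le\log_2V$.

(ii) By the union bound, $\Pb_\infty(M_j(K/\rho)>D_j)\le K^{-2}$. With Lemma~\ref{lem:quant}, \eqref{PFAnt} gives $\PFA(\wT_\rho)\le e^{-K}+2/K\to0$.

(iii) The second assertion follows from Lemma~\ref{lem:LB}(i) as in \eqref{LBprob}, since $L\sim u$. For the first, choose $I'<I$ and $\delta>0$ with $(1+\varepsilon)I'/I>1+\delta$. Let $f_j$ be the score from Lemma~\ref{lem:J}(i), and let $d=\lfloor(1+\varepsilon)u/I\rfloor$. For small $\rho$ we have $j\le K$ and $d\le\ell$. With probability tending to one, we have $\nu\ge t_0$, $M_j(t_0)\le(1+\delta)u$ by \eqref{chernoff}, and $W^j_{\nu+d}\ge I'd$ by C2. Since $\Delta=o(u)$, these events imply $\wT_\rho\le\nu+d$ for small $\rho$.
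\end{proof}

\section{Examples}\label{sec:ex}

In the three examples, C1--C3 hold for all $r\ge1$, and so does M. Thus Theorems~\ref{th:main} and~\ref{th:notrain} apply, the former to all moments of the delay. The procedures use neither the parameters nor the type of the model.

\begin{example}[Change in the coefficient of an AR(1) process]
This is the third example of \cite{T17}, started in the stationary regime. Let $Y_i=\beta Y_{i-1}+\xi_i$ with iid standard normal $\xi_i$. Here $\beta=\beta_0$ for $i\le0$ and $\beta=\beta_1\ne\beta_0$ for $i\ge1$, with $|\beta_0|,|\beta_1|<1$. Then
\[
\lambda_d=(\beta_1-\beta_0)\sum_{i=1}^dY_{i-1}\xi_i+\frac{(\beta_1-\beta_0)^2}{2}\sum_{i=1}^dY_{i-1}^2,
\]
so C1 holds with $I=(\beta_1-\beta_0)^2/(2(1-\beta_1^2))$. Let $Q$ be the stationary AR(1) law with coefficient $\beta_1$. Lemma~\ref{lem:J}(ii) gives C3. For a score $f$, the sum $S_d(f)$ is an $O(\sqrt d)$-Lipschitz function of a Gaussian vector whose covariance matrix has bounded norm, and $\Eb_0S_d(f)/d\to Q(f)$. Gaussian concentration gives C2 with exponentially small terms.
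\end{example}

\begin{example}[Hidden Markov models]
Let $P\ne Q$ be stationary hidden Markov models with finitely many states, positive transition matrices and arbitrary emission laws on $\Xc$. Assume that $\KL(Q_1\|P_1)<\infty$, and let the post-change data be independent of the past with law $Q$.

Both laws satisfy \eqref{psi} with $g_0=0$. Hence $\log(dQ_d/dP_d)$ is additive over adjacent blocks up to a bounded error, and it differs from $\lambda_d$ by a bounded amount. Kingman's theorem gives C1 with $I=\lim_kk^{-1}\KL(Q_k\|P_k)$. Here $I>0$, because $\KL(Q_k\|P_k)-kI$ is bounded and distinct ergodic laws are singular. Inequality \eqref{psi} implies \eqref{hyper}, and hence C3. Condition C2 follows from the exponential bounds for uniformly ergodic chains.
\end{example}

\begin{example}[Constant signal in ARMA noise]
Let a constant $a\ne0$ be added, from time $\nu+1$ on, to Gaussian ARMA noise with covariances $r_j$ and positive spectral density $s(\omega)=\sum_jr_je^{\mathrm ij\omega}$. Then $\lambda_d$ is Gaussian with variance twice its mean. Condition C1 holds with $I=a^2/(2s(0))$, which is also the Kullback--Leibler rate. Condition C2 follows as in the first example.

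For C3 we use \cite[Theorem 1]{CDP15}: if the covariance matrix of jointly Gaussian blocks is at most $\theta$ times its block-diagonal part, then \eqref{hyper} holds with $C=1$. This applies for large $g$, since the off-diagonal part has norm at most $2\sum_{j>g}|r_j|$ and the eigenvalues of the diagonal blocks are at least $\min s$.
\end{example}

\section{Concluding remarks and discussion}\label{sec:concl}

1. In \cite{T17} the false alarm bound comes from the exact likelihood ratio. Here it comes from Kac's lemma, which needs only stationarity. If C1--C4 fail, $\hT$ may be slow, but it still obeys the false alarm constraint.

2. The training record in Theorem~\ref{th:main} is long, of order a power of $1/(\alpha\rho)$. Lemma~\ref{lem:LB}(ii) shows that this cannot be avoided: a stationary process can imitate a change once in about $n$ steps, and a record of length $n$ cannot exclude this. For the same reason, Theorem~\ref{th:notrain}(ii) cannot hold uniformly over stationary laws.

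3. Theorem~\ref{th:finite} shows that a law of large numbers for the LLR does not by itself make the information $I$ cheap to learn. Without further structure, individual words may have to be memorized, and the entropy of the post-change process enters the exponent.

4. All optimality statements are first-order and concern geometric priors. Theorem~\ref{th:notrain}, and Theorem~\ref{th:finite} for $\mu=0$, give convergence in probability and not of moments. We make no claim about computational efficiency or small-sample performance. Lemma~\ref{lem:pfa} holds for any weighted list of patterns fixed in advance, so in practice one can use a short list of scores taken from approximate models.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
(i) Take a bounded continuous $\varphi$ on some $\Xc^k$ with $Q(\varphi)-\Psi(\varphi)>I'$. After subtracting a constant, $\Psi(\varphi)<0$ and $Q(\varphi)>I'$. The scores on $\Xc^k$ that lie below $\varphi$ form a countable family closed under maxima.

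The supremum of this family is $\varphi$. Indeed, given $x$ and $\varepsilon>0$, choose $\eta$ with $\varphi>\varphi(x)-\varepsilon$ on the ball of radius $2\eta$ about $x$. Take rationals $a\in(\varphi(x)-2\varepsilon,\varphi(x)-\varepsilon)$ and $a'>2\|\varphi\|_\infty/\eta$, and a point $z$ of the dense set within $\min\{\eta,\varepsilon/a'\}$ of $x$. The cone $a-a'\,\mathrm{dist}(\cdot,z)$ lies below $\varphi$ and is at least $\varphi(x)-3\varepsilon$ at $x$.

By monotone convergence, some score $f\le\varphi$ has $Q(f)>I'$, and $\Psi(f)\le\Psi(\varphi)<0$. Markov's inequality and stationarity give \eqref{chernoff} with $C_f=\sum_d\Eb_\infty e^{S_d(f)}$.

For (ii) and (iii) we use the Donsker--Varadhan formula $\KL(Q'\|P')=\sup_\varphi\{Q'(\varphi)-\log P'(e^\varphi)\}$, where $\varphi$ runs over the bounded continuous functions on a Polish space.

(ii) For such $\varphi$ on $\Xc^k\times\Xc$, put $f(x,y)=\varphi(x,y)-\log\int e^{\varphi(x,z)}p(x,dz)$. This function is bounded and continuous. Since $\Eb_\infty e^{S_d(f)}=1$, we have $\Psi(f)=0$. By Jensen's inequality, $Q(f)\ge Q(\varphi)-\log(Q_k\otimes p)(e^\varphi)$. Take the supremum over $\varphi$.

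(iii) For such $\varphi$ on $\Xc^k$, put $f=\varphi/(\theta(k+g))$. Split $S_d(f)$ into residue classes modulo $k+g$. H\"older's inequality across the classes and \eqref{hyper} within each class give
\[
\Psi(f)\le\frac{\log C+\theta^{-1}\log P_k(e^\varphi)}{k+g}.
\]
Hence $J\ge(\theta^{-1}\KL(Q_k\|P_k)-\log C)/(k+g)$. Let $k\to\infty$ and then $\theta\downarrow1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LB}]
(i) A change of measure and stationarity give
\[
\Pb_k(k<T\le k+d)\le e^y\,\Pb_\infty(k<T\le k+d)+\Pb_0(\lambda_d>y).
\]
For $k\ge t-d$ we have $\pi_k\le\rho(1-\rho)^{t-d}$. Therefore
\[
\sum_k\pi_k\Pb_\infty(k<T\le k+d)\le d\rho(1-\rho)^{-d}\sum_t(1-\rho)^t\,\Pb_\infty(T=t)\le d\rho(1-\rho)^{-d}\alpha .
\]

(ii) Concatenate independent copies of the block $(Y_{1-n-M},\dots,Y_d)$, of length $N=n+M+d$, and shift the result by a uniformly distributed phase. This process is stationary. For each $0\le k<M$, one of the $N$ phases places a block on the times $k+1-n-M,\dots,k+d$. Given that phase, $X_{1-n},\dots,X_{k+d}$ has the same law as under $\Pb_k$. These $M$ phases are distinct, so the false alarm constraint for this process yields
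\[
\alpha\ge\frac1N\sum_{k<M}(1-\rho)^{k+d}\,\Pb_k(k<T\le k+d)=\frac{(1-\rho)^d}{N\rho}\,\Pb^\pi(\nu<M,\ 0<T-\nu\le d).
\]
It remains to add $\Pb(\nu\ge M)=(1-\rho)^M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
The statistic $W=W_t^j$ is a function of $\ell+K$ consecutive observations, and changing one of them changes $W$ by at most $2K^2$. Cut these observations into $N=K^5$ nearly equal pieces. Call the last $g=\lceil2^{K/2}\rceil$ observations of each piece its gap.

Let $W^{(i)}$ be the value of $W$ after all gaps and the whole $i$th piece are replaced by a fixed point of $\Xc$. For large $K$,
\[
|W-W^{(i)}|\le2K^2\big(Ng+\lceil(\ell+K)/N\rceil\big)=O(2^K/K^2)\le\Delta/2 .
\]
Thus the events $E_i=\{W^{(i)}\ge D_j-\Delta/2\}$ satisfy
\[
\{W\ge D_j\}\subset E_i\subset\{W\ge D_j-\Delta\},\qquad i=1,\dots,N.
\]

Let $P'$ be the joint law of the pieces without their gaps, and let $P''$ be the product of its $N$ marginals. There is a constant $C\ge1$ such that, for large $K$ and all events $E$,
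\begin{equation}\label{compare}
P'(E)\le C^NP''(E)^{1-1/N^2},\qquad P''(E)\le C^NP'(E)^{1-1/N^2}.
\end{equation}
Under \eqref{psi} this holds even with exponent one. In the Gaussian case, the eigenvalues of either covariance matrix relative to the other are $1+\theta_i$, with $\theta_i=O(e^{-\eta g})$ for some $\eta>0$. For $p=N^2$, the $p$th moment of either density with respect to the other measure is
\[
\prod_i\big[(1+\theta_i)^{p-1}(1-(p-1)\theta_i)\big]^{-1/2}=\exp\{O(\ell pe^{-\eta g})\}\to1,
\]
and H\"older's inequality gives \eqref{compare}.

The event $E_i$ does not depend on the $i$th piece. The Loomis--Whitney inequality for product measures \cite{F92} therefore gives $P''(\bigcap_iE_i)^{N-1}\le\prod_iP''(E_i)$. So some $i$ has $P''(E_i)\ge P''(\bigcap_iE_i)^{1-1/N}$. Using both parts of \eqref{compare}, we obtain for large $K$
\[
\Pb_\infty(W\ge D_j-\Delta)\ge C^{-3N}(\rho/K^3)^{1-1/(2N)}\ge\rho\,e^{\sqrt u}.
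\]

Before time $t_0$ there are at least $t_0/(3u^2)$ windows of length $\ell+K$ separated by gaps of length at least $u^2$. Under \eqref{psi}, the probability that $W<D_j-\Delta$ in all of them is at most $\exp\{-e^{\sqrt u}/(3CKu^2)\}$. A Gaussian ARMA process is absolutely regular at an exponential rate \cite{M88}, so in that case the same bound holds up to an added term $O(e^{u-\eta u^2})$, for some $\eta>0$. Both bounds are $o(K^{-2})$, uniformly in $j\le K$.
\end{proof}

\end{document}
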